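# The Birman exact sequence for arbitrary 3-manifolds, in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks determined the kernel of the point-pushing homomorphism for compact 3-manifolds. We determine it for every connected 3-manifold, with no assumption of compactness, tameness, orientability or finite generation. We also determine the kernels of all the higher point-pushing maps. In every case one action of a compact connected Lie group accounts for the kernels in all degrees. The main step turns a loop of proper self-maps of a non-compact 3-manifold, with non-trivial trace, into a circle action.

## 1. Introduction

Let $M$ be a connected, second countable 3-manifold. It may be non-compact or non-orientable, and it may have boundary. Fix $p\in\operatorname{int}M$ and give $\operatorname{Homeo}(M)$ the compact-open topology. Homeomorphisms need not fix $\partial M$. The fibre bundle
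$$\operatorname{Homeo}(M,p)\to\operatorname{Homeo}(M)\to\operatorname{int}M$$
has connecting maps $\pi_k(M)\to\pi_{k-1}\operatorname{Homeo}(M,p)$, the *point-pushing maps*. Their kernels are
$$K_k(M)=\operatorname{im}\big(\pi_k\operatorname{Homeo}(M)\to\pi_k(M,p)\big).$$
Writing $\operatorname{Mod}=\pi_0\operatorname{Homeo}$, the case $k=1$ is Birman's exact sequence [Bi]:
$$1\to K_1(M)\to\pi_1(M)\to\operatorname{Mod}(M,p)\to\operatorname{Mod}(M)\to1 .$$
For compact $M$ one has $\operatorname{Mod}(M,p)=\operatorname{Mod}(M\setminus p)$.

Let $\pi_1^+(M)$ be the orientation-preserving subgroup, and put $Z^+(M)=Z(\pi_1M)\cap\pi_1^+(M)$. Write $\mathbb M$ for the Möbius band and $\mathbb K$ for the Klein bottle.

### Previous results

The best previous result on $K_1$ is the following.

**Theorem (Banks [Ba]).** *Let $M$ be compact. Then $K_1(M)$ is trivial unless $M$ is prime and is a Seifert bundle defined by a circle action, in which case $K_1(M)=Z^+(M)$. This group is cyclic with five exceptions. It is $\mathbb Z^3$ for $T^3$. It is $\mathbb Z^2$ for $T^2\times I$, $\mathbb M\times S^1$, $\mathbb K\times S^1$, and the mapping torus of the involution of $\mathbb K=\mathbb M\cup\mathbb M$ exchanging the two bands.*

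Centrality of $K_1$ holds in general and goes back to Gottlieb [G]. Palmer and Tillmann [PT] study point-pushing for manifolds with boundary in dimensions at least three. For compact geometric 3-manifolds, the higher $K_k$ can be read off from the known homotopy types of diffeomorphism groups. The survey [B+] and the recent work [BBS] on reducible manifolds both concern compact oriented manifolds.

Banks's proof rests on the Seifert fibre space theorem, which fails for open manifolds. Maillot [M] proved a version of that theorem for open manifolds under large-scale geometric hypotheses on a triangulation. We make no such hypotheses.

### New results

Group actions are smooth for some smooth structure and need not be effective. The *orbit class* of a circle action is the class of $t\mapsto t\cdot p$ in $\pi_1(M,p)$. Define
$$Z^\partial(M)=\{\gamma\in Z^+(M):\ \gamma\in\operatorname{im}(\pi_1B\to\pi_1M)\text{ for every non-compact component }B\text{ of }\partial M\}.$$
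This equals $Z^+(M)$ when $M$ is compact or has empty boundary.

**Theorem A.** *Let $M$ be any connected 3-manifold.*

1. *$K_1(M)$ is exactly the set of orbit classes of circle actions on $M$.*
2. *If $M$ admits a circle action without fixed points, then $K_1(M)=Z^\partial(M)$. Otherwise $K_1(M)=1$.*
3. *$K_1(M)$ is cyclic, except for Banks's five manifolds and for $T^2\times\mathbb R$, $T^2\times[0,\infty)$ and $(\operatorname{int}\mathbb M)\times S^1$. For these last three it is $\mathbb Z^2$.*

Let $\mathcal L$ be the following list of twelve manifolds:

- $S^2\times J$ and $\mathbb{RP}^2\times J$, for $J=[0,1]$, $[0,\infty)$ or $\mathbb R$;
- $\mathbb{RP}^3$ minus an open ball, $\mathbb{RP}^3$ minus a point, and $\mathbb{RP}^3\#\mathbb{RP}^3$;
- the two $S^2$-bundles over $S^1$, and $\mathbb{RP}^2\times S^1$.

**Theorem B.** *Every connected 3-manifold $M$ has an action of a compact connected Lie group $G$ such that, for all $k\ge1$, the group $K_k(M)$ is the image of $\pi_k(G)$ under the orbit map. Explicitly:*

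1. *If $M$ is aspherical, then $G=T^r$ with $0\le r\le3$, $K_1\cong\mathbb Z^r$, and $K_k=0$ for $k\geq2$.*
2. *If $M$ is a spherical space form, then $G=\operatorname{Isom}_0(M)$ and $K_1=Z(\pi_1M)$. For $k\ge2$, $K_k=\pi_k(M)$ if $G$ is transitive, and $K_k=0$ otherwise.*
3. *If $M\in\mathcal L$, then $K_2=0$ and $K_k=\pi_k(M)\cong\pi_k(S^2)$ for $k\ge3$. For the three bundles over $S^1$, $G=SO(3)\times S^1$ and $K_1=\pi_1^+(M)\cong\mathbb Z$. For the other nine, $G=SO(3)$ and $K_1=1$.*
4. *For every other $M$, $G$ is trivial and all point-pushing maps are injective.*

The main step does not need homeomorphisms.

**Theorem C.** *Let $M$ be non-compact. Let $H:S^1\times M\to M$ be a proper map with $H(1,\cdot)=\mathrm{id}$ and $H(S^1\times\partial M)\subset\partial M$. Then $[H(\cdot,p)]\in\pi_1(M,p)$ is the orbit class of a circle action on $M$.*

The compact case of Theorem A is Banks's. Theorem B(2) is a direct consequence of the generalised Smale conjecture. To my knowledge, Theorem C, the non-compact case of Theorem A, and the general classification in Theorem B are new. Section 8 shows that for non-compact manifolds $K_1$ is not a homotopy invariant, and that it can be a proper non-trivial subgroup of $Z^+$.

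## 2. Preliminaries

"Non-closed" means non-compact or with non-empty boundary. We write $\widetilde M$ for the universal cover and $M^+$ for the cover corresponding to $\pi_1^+(M)$. A connected subspace $F$ *carries* a central element $\gamma$ if $\gamma$ lies in the image of $\pi_1F$. This does not depend on base paths. Actions that agree along invariant boundary surfaces are glued using equivariant collars, with corners rounded.

We use the loop theorem, the Poincaré and elliptisation theorems, and the following standard facts.

**(F1)** *Projective plane theorem* [H, Theorem 4.12]. Let $W$ be a 3-manifold and $A$ a proper $\pi_1$-invariant subgroup of $\pi_2(W)$. Then $\operatorname{int}W$ contains a two-sided sphere or projective plane whose universal cover represents a class outside $A$. If $W$ is orientable, this surface is a sphere.

**(F2)** A connected non-closed 3-manifold has the homotopy type of a 2-complex, so its universal cover is homotopy equivalent to a wedge of 2-spheres. It is aspherical if and only if it is $\mathbb{RP}^2$-irreducible. An aspherical manifold has torsion-free fundamental group.

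**(F3)** A compact aspherical 3-manifold whose group is virtually $\mathbb Z$ is a solid torus or solid Klein bottle. If its group is virtually $\mathbb Z^2$, it is an $I$-bundle over $T^2$ or $\mathbb K$ [H, Theorems 5.2 and 10.6].

**Lemma 2.1.** *Let $W$ be a non-closed aspherical 3-manifold.*

(a) *If $C\subset W$ is compact, connected and contains an essential loop of $W$, then each component of $W\setminus C$ is aspherical.*

(b) *Let $F\subset\operatorname{int}W$ be a two-sided torus or Klein bottle. If $\pi_1F\to\pi_1W$ is neither injective nor trivial, then $F$ bounds a solid torus or solid Klein bottle.*

*Proof.* (a) A sphere missing $C$ bounds a ball. The ball cannot contain $C$, so it misses $C$. Apply (F2).

(b) Compress $F$. The compressing curve is non-separating, since otherwise we would obtain two-sided projective planes. So we obtain a sphere, which bounds a ball. This ball does not contain the compression handle, because $\pi_1F$ has non-trivial image. The ball together with the handle is the required solid. ∎

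### Traces

A *$k$-sweep* of $M$ is a proper map $H:S^k\times M\to M$ with $H(*,\cdot)=\mathrm{id}$ and $H(S^k\times\partial M)\subset\partial M$. Its *trace* at $x$ is $H(\cdot,x)$. A based map $S^k\to\operatorname{Homeo}(M)$ gives a sweep, because inversion in $\operatorname{Homeo}(M)$ is continuous. So every element of $K_k(M)$ is a trace. We need three properties; compare [G] and [Ba, §2].

**(T1)** For compact $C$, the set $C^H=\{x:H(S^k\times x)\cap C\neq\emptyset\}$ is compact and contains $C$. This is properness.

**(T2)** Let $\sigma$ be a path with $H(S^k\times\sigma)\subset U\subset M$. Then the traces at its endpoints correspond under change of base point along $\sigma$, *as elements of $\pi_k(U)$*. In particular, if $k=1$ and $\sigma$ is a loop, the trace commutes with $\sigma$ in $\pi_1(U)$.

**(T3)** The trace $\gamma$ of a 1-sweep lies in $Z^+(M)$, acts trivially on $\pi_2(M)$, and is carried by each boundary component. In particular $K_1(M)\subset Z^\partial(M)$.

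For (T3), restricting $H$ to loops, spheres and boundary points gives everything except the orientation statement. For that, lift $H$ to a proper homotopy of $(M^+,\partial M^+)$ from the identity to the deck transformation defined by $\gamma$. This transformation has degree $+1$, so it is trivial.

## 3. A lemma on closed surfaces

**Lemma 3.1.** *Let $U$ be a connected non-closed 3-manifold. Let $F\subset\operatorname{int}U$ be a closed, connected, two-sided, $\pi_1$-injective surface. Let $x\in F$ and $\gamma\in\pi_1^+(U,x)$. Assume one of the following:*

(a) *$U$ is aspherical, $F$ is not a sphere, and $\gamma$ commutes with $\pi_1(F,x)$;*

(b) *$U$ is orientable, $F$ is a homotopically essential sphere, and $\gamma$ acts trivially on $\pi_2(U)$.*

*Then $\gamma\in\pi_1(F,x)$.*

*Proof.* In case (a), replace $U$ by $U^+$ and $F$ by the based component of its preimage. Thus we may assume that $U$ and $F$ are oriented.

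Let $q:\hat U\to U$ be the cover corresponding to $\pi_1(F,x)$, and let $F_0$ be the based lift of $F$. Since $\gamma$ normalises $\pi_1(F,x)$, it defines a deck transformation $g$. We have
$$g_*[F_0]=[F_0]\ne0\quad\text{in }H_2(\hat U;\mathbb Z).$$
In case (b) this is the Hurewicz theorem. In case (a), the inclusion $F_0\to\hat U$ is a homotopy equivalence. Also $g$ induces the trivial outer automorphism of $\pi_1\hat U$, so it is homotopic to the identity.

Suppose $\gamma\notin\pi_1(F,x)$. Then $g$ has no fixed point. Since $q|F_0$ is injective, $F_1=gF_0$ is disjoint from $F_0$. Each $F_i$ is two-sided and $\pi_1$-surjective, so it separates $\hat U$. Hence $F_0\cup F_1$ cuts $\hat U$ into three regions $A_0,R,A_1$, where $A_i$ has frontier $F_i$.

Triangulate $U$ with $F$ as a subcomplex, lift the triangulation, and orient all tetrahedra positively. There is a finite simplicial chain $c$ with $\partial c=g_\#F_0-F_0$. Its coefficient is constant on each of the three regions. If the coefficient on $A_i$ were non-zero, then $A_i$ would be compact with boundary exactly $F_i$. This contradicts $[F_i]\neq0$. Therefore $c=\pm R$.

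The chain $q_\#c$ is a cycle. It is non-zero, because $q$ preserves orientation and so no cancellation occurs. But a connected non-closed 3-manifold has no non-zero finite simplicial 3-cycle. ∎

**Corollary 3.2.** *A non-closed 3-manifold having a 1-sweep with trace $\gamma\neq1$ is aspherical. In particular $\gamma$ has infinite order.*

*Proof.* If $\pi_2(M)\ne0$, then $M^+$ contains an essential sphere by (F1). By (T3) and Lemma 3.1(b), $\gamma=1$. So $\pi_2(M)=0$, and (F2) applies. ∎

## 4. Compact pieces and gluing

The next lemma is essentially the aspherical case of Banks's theorem. We give a short proof of the form we need. It uses the Seifert fibre space theorem: a compact $\mathbb{RP}^2$-irreducible 3-manifold whose group has an infinite cyclic normal subgroup is a Seifert bundle, with fibred solid Klein bottles allowed (see [P]).

**Lemma 4.1.** *Let $X$ be a compact aspherical 3-manifold. Some torus $T^r$, $0\le r\le3$, acts on $X$ so that the orbit map induces an isomorphism $\pi_1T^r\to Z^+(X)$. If $\partial X\ne\emptyset$ and $r\ge2$, then $X$ is $T^2\times I$ or $\mathbb M\times S^1$.*

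*Proof.* Assume $Z^+(X)\neq1$. Then $X$ is a Seifert bundle over an orbifold $O$, and there is an exact sequence
$$1\to\langle h\rangle\to\pi_1X\to\pi_1^{orb}O\to1,$$
where the regular fibre $h$ has infinite order. We use the standard geometry of Seifert bundles [S].

First suppose $Z^+(X)\subset\langle h\rangle$. Then a non-trivial power of $h$ is central, so no loop reverses the fibre. The fibres are therefore the orbits of a circle action with class $h$. By (T3), $Z^+(X)=\langle h\rangle$.

This applies when $\chi(O)<0$, since $\pi_1^{orb}O$ then has trivial centre. It also applies to closed Nil manifolds. There a central element projects to a translation of the plane. Lifts of independent translations do not commute, so this translation is trivial.

In the remaining cases, either $X$ is closed and flat, or $\partial X\ne\emptyset$ and $\chi(O)\ge0$, so that (F3) applies. In either event
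$$X=(\mathbb R^d\times D^{3-d})/\pi_1X .$$
The group acts on $\mathbb R^d$ as a Bieberbach group, and on the disc either trivially or through one reflection. A central element acts on $\mathbb R^d$ as translation by a holonomy-invariant vector. It preserves the orientation of $X$ exactly when it acts trivially on the disc. Hence $Z^+(X)$ is a lattice in a subspace $E\subset\mathbb R^d$ of invariant vectors, and $E/Z^+(X)$ is the required torus.

If $\partial X\neq\emptyset$ and $r\ge2$, then $d=2$ and $X$ is an $I$-bundle over $T^2$. ∎

**Lemma 4.2.** *Let $F$ be a torus, Klein bottle, annulus or Möbius band, and let $1\ne\delta\in Z^+(F)$. There is a circle action on $F$ with class $\delta$. It is unique up to conjugation by a diffeomorphism isotopic to the identity.*

*Proof.* Fix a flat structure with geodesic boundary. Then $\delta$ is a translation, and its translation flow is the required action.

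Any action with class $\delta$ has no fixed point. By the slice theorem, its orbit space is a circle, or an interval whose endpoints correspond to boundary circles or one-sided orbits. So it is conjugate, by some diffeomorphism, to a translation action. Every diffeomorphism of $F$ is isotopic to an affine one. Thus the action is conjugate to a translation action by a diffeomorphism isotopic to the identity. A translation action is determined by its class. ∎

**Proposition 4.3 (gluing).** *Let $Y$ be a non-compact aspherical 3-manifold and $1\ne\gamma\in Z^+(Y)$. Let $\Sigma$ be a locally finite family of disjoint, compact, connected, two-sided, properly embedded surfaces cutting $Y$ into compact pieces. Suppose each member of $\Sigma$ is $\pi_1$-injective and carries $\gamma$. Then $Y$ has a circle action with class $\gamma$ that preserves each member of $\Sigma$.*

*Proof.* For $F\in\Sigma$, the element $\gamma$ has infinite order and lies in $Z^+(F)$. So $F$ is one of the four surfaces of Lemma 4.2. Fix an action on each $F$ with class $\gamma$. It suffices to extend these actions over each piece $X$.

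By van Kampen's theorem, $X$ is $\pi_1$-injective in $Y$, so $\gamma\in Z^+(X)$. No ball contains a member of $\Sigma$, so $X$ is $\mathbb{RP}^2$-irreducible and hence aspherical. Lemma 4.1 gives an action on $X$ with class $\gamma$.

Let $\Sigma_X\subset\partial X$ be the union of the copies of members of $\Sigma$. We first arrange that $\Sigma_X$ is invariant. Each component $T$ of $\partial X$ is a torus or Klein bottle, since the action has no fixed point. There is nothing to do unless $T$ contains a boundary curve $c$ of $\Sigma_X$.

For each such curve, $\gamma=c^m$ in $\pi_1X$ for some $m\neq0$. When $c$ bounds a Möbius band of $\Sigma_X$, this uses that $\gamma$ preserves orientation. We claim the action can be chosen so that every such $c$ is isotopic in $T$ to a principal orbit. There are three cases.

- *$T$ is a $\pi_1$-injective torus.* Then $c$ and a principal orbit are simple curves with a common non-trivial power in $\pi_1T$. So they are isotopic.
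- *$T$ is a Klein bottle.* There are two isotopy classes of essential two-sided simple curves. One is the principal orbit. The other is non-separating and is conjugate to its inverse. The curve $c$ is not of the second kind, since $c^m$ is central of infinite order in $\pi_1X$.
- *$T$ is a torus that is not $\pi_1$-injective.* By Lemma 2.1(b), $X$ is a solid torus. Replace the action by the circle in the standard $T^2$-action whose class in $\pi_1T$ is $c^m$. All other boundary curves of $\Sigma_X$ are essential and disjoint from $c$, hence parallel to it.

The boundary curves are disjoint, so they can be isotoped simultaneously to orbits. After conjugating by an isotopy supported in a collar of $\partial X$, the action preserves $\Sigma_X$.

Each component $F$ of $\Sigma_X$ now has two actions. They have the same class in $\pi_1F$, by $\pi_1$-injectivity. Lemma 4.2 gives an isotopy of $F$ conjugating one to the other. Extend it to an isotopy of $X$ supported near $F$, and conjugate again. The actions on all the pieces now agree along $\Sigma$. ∎

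## 5. Non-compact manifolds

Throughout this section, $M$ is non-compact and $H$ is a 1-sweep with trace $\gamma\neq1$. By Corollary 3.2, $M$ is aspherical and $\gamma$ has infinite order.

The sweep restricts to each component $B$ of $\partial M$, so $\pi_1B$ has a central element of infinite order. A non-compact $B$ has free fundamental group, so it is an open annulus or open Möbius band. A *core* of such a $B$ is a compact annulus or Möbius band onto which $B$ deformation retracts.

Call a compact subset of $\partial M$ *standard* if it meets each component $B$ in the empty set, in all of $B$, or in a core of $B$. Every compact subset of $M$ has a compact connected 3-dimensional neighbourhood meeting $\partial M$ in a standard set. To construct one, add suitable cores and compact boundary components, connect by interior arcs, and take a regular neighbourhood. Neighbourhoods and frontiers below are taken in the topology of $M$.

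The next proof compresses a frontier in the complement of a fixed compact set. This is a standard device in the study of ends; see for example [BT]. Here we combine it with the local commutation property (T2).

**Lemma 5.1.** *Every compact $C\subset M$ has a compact connected neighbourhood $N$, a 3-submanifold, such that $N\cap\partial M$ is standard and every component of $\operatorname{Fr}N$ is a torus, Klein bottle, annulus or Möbius band carrying $\gamma$.*

*Proof.* Enlarge $C$ so that it is connected, contains a loop representing $\gamma$, and meets $\partial M$ in a standard set. Let $N_0$ be a compact submanifold neighbourhood of $C^H$ with $N_0\cap\partial M$ standard. Then
$$H(S^1\times\operatorname{Fr}N_0)\cap C=\emptyset.\tag{1}$$

As long as the frontier has a compressing disc in $\operatorname{int}M\setminus C$, add or remove a neighbourhood of that disc. At each step, first move the boundary of the disc off the discs created by earlier compressions. The process terminates. It gives a compact neighbourhood $N_1$ of $C$ with $N_1\cap\partial M=N_0\cap\partial M$.

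Let $F$ be a component of $\operatorname{Fr}N_1$ other than a sphere, and let $U$ be the component of $M\setminus C$ containing it. By the loop theorem, $F$ is $\pi_1$-injective in $U$. By Lemma 2.1(a), $U$ is aspherical.

The surface $F$ is obtained from a connected subsurface $F'\subset\operatorname{Fr}N_0$ by attaching discs. So $\pi_1F'\to\pi_1F$ is onto, and $\partial F\subset F'$. Choose $x\in F'$, taking $x\in\partial F$ if $F$ has boundary. By (1), the trace at $x$ defines $\gamma_U\in\pi_1^+(U,x)$. By (1) and (T2), it commutes with the image of $\pi_1(F',x)$, which is $\pi_1(F,x)$.

We claim that $\gamma_U\in\pi_1(F,x)$. If $F$ is closed, this is Lemma 3.1(a).

Otherwise let $c$ be the boundary curve through $x$. It is a boundary curve of a core of some $B\subset\partial M$. The component $E$ of $B\setminus C$ containing $c$ is an open annulus or open Möbius band, and $c$ generates $\pi_1^+(E)$. The trace at $x$ is an orientation-preserving loop in $E\subset U$. Hence it is homotopic in $U$ to a power of $c$. This proves the claim.

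So $F$ carries $\gamma$, and $\pi_1F$ has a central element of infinite order. Thus $F$ is one of the four listed surfaces.

Finally, take the component of $N_1$ containing $C$. Each sphere in its frontier bounds a ball. That ball lies outside the component, because $C$ lies in no ball. Adding these balls gives $N$. ∎

**Lemma 5.2.** *At least one of the following holds.*

(I) *There is a locally finite family $\Sigma$ of disjoint, two-sided, properly embedded, $\pi_1$-injective tori, Klein bottles, annuli and Möbius bands cutting $M$ into compact pieces. Every boundary curve of a member of $\Sigma$ is a boundary curve of a core in $\partial M$.*

(II) *$\partial M=\emptyset$ and $M=\bigcup V_j$, where $V_j\subset\operatorname{int}V_{j+1}$ and each $V_j$ is a solid torus or solid Klein bottle.*

*Proof.* Take $C\subset N$ as in Lemma 5.1. Annuli and Möbius bands in $\operatorname{Fr}N$ are $\pi_1$-injective in $M$, since they carry an element of infinite order.

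A closed component that is not $\pi_1$-injective bounds a solid torus or solid Klein bottle $V\subset\operatorname{int}M$, by Lemma 2.1(b). Either $N\subset V$, or we can add $V$ to $N$ and so remove that component of the frontier.

Thus either $C$ lies in the interior of such a $V$, or $N$ can be chosen with $\pi_1$-injective frontier. Along an exhaustion of $M$, one of these alternatives occurs infinitely often. Pass to a nested subsequence. The first alternative gives (II). In the second, the components of the frontiers give (I). ∎

**Lemma 5.3.** *In case (II), $M$ is the interior of a solid torus or solid Klein bottle.*

*Proof.* We may assume that $V_1$ carries $\gamma$. Put
$$U=M\setminus V_1,\qquad T_j=\partial V_j,\qquad Y_j=M\setminus\operatorname{int}V_j.$$
The manifolds $U$ and $Y_j$ are connected, and they are aspherical by Lemma 2.1(a).

For $j\ge2$, the surface $T_j$ is $\pi_1$-injective in $U$. Indeed, it carries $\gamma$, so otherwise it would bound a compact submanifold of $U$ by Lemma 2.1(b). But one side of $T_j$ contains $V_1$ and the other is non-compact. By van Kampen's theorem, $Y_j$ is also $\pi_1$-injective in $U$.

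Fix $j$ with $V_1^H\subset\operatorname{int}V_j$. Then $H(S^1\times Y_j)\subset U$. By (T2), the traces at points of $Y_j$ correspond to one another in $\pi_1U$ along paths in $Y_j$, and they commute with $\pi_1Y_j$. By Lemma 3.1(a), the trace at a point of $T_l$ lies in $\pi_1T_l$ for every $l\ge j$.

The traces therefore define an element $\gamma'\in Z^+(Y_j)$ that maps to $\gamma$ and is carried by every $T_l$ with $l\geq j$. Proposition 4.3 gives a circle action on $Y_j$ with class $\gamma'$ preserving all these $T_l$.

Every element of $Z^+(T_j)$ is the class of the restriction of an action on $V_j$. For a solid torus, use the $T^2$-action. For a solid Klein bottle, the standard action gives a generator of $Z^+(T_j)$. By Lemma 4.2, our action therefore extends over $V_j$. The resulting action on $M$ has class $\gamma$, so it has no fixed point.

Lift the action to $M^+$. For large $l$, the preimage $V_l^+$ of $V_l$ is an invariant solid torus. Every Seifert fibration of a solid torus has base a disc and at most one exceptional fibre. So $M^+$ has at most one exceptional fibre.

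It follows that for large $l$, the region $V^+_{l+1}\setminus\operatorname{int}V_l^+$ is an orientable circle bundle over an annulus, namely $T^2\times I$. By (F3), $V_{l+1}\setminus\operatorname{int}V_l$ is an $I$-bundle. It has two boundary components, so it is a product. Hence $M\cong\operatorname{int}V_l$ for large $l$. ∎

**Proposition 5.4.** *Under the assumptions of this section, a torus $T^r$ acts on $M$ so that $\pi_1T^r\to Z^\partial(M)$ is an isomorphism. Here $r=2$ for $T^2\times\mathbb R$, $T^2\times[0,\infty)$ and $(\operatorname{int}\mathbb M)\times S^1$, and $r=1$ otherwise. In particular, $K_1(M)=Z^\partial(M)$.*

*Proof.* In case (II), use Lemma 5.3 and the standard action, whose class generates $\pi_1^+(M)\cong\mathbb Z$.

In case (I), let $1\ne\delta\in Z^\partial(M)$. Each closed member of $\Sigma$ carries $\delta$, by Lemma 3.1(a) applied in $M$. Suppose $F\in\Sigma$ has a boundary curve $c\subset B$. Then $B$ is non-compact and $c$ generates $\pi_1^+(B)$. By the definition of $Z^\partial$, the curve $c$ carries $\delta$, and hence so does $F$. Proposition 4.3 shows that $\delta$ is an orbit class.

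We have also shown that $Z^\partial(M)$ embeds in $Z^+(F)$ for every $F\in\Sigma$. It contains $\gamma$ by (T3), so it is $\mathbb Z$ or $\mathbb Z^2$. If it is $\mathbb Z$, take the action realising a generator.

If it is $\mathbb Z^2$, all members of $\Sigma$ are tori. By Lemma 4.1, every piece is $T^2\times I$ or $\mathbb M\times S^1$. The dual graph of $\Sigma$ is infinite and connected with valence at most two, so it is a line or a ray. Thus $M$ is one of the three listed manifolds. Each has the evident $T^2$-action, with $\pi_1T^2\cong\pi_1^+(M)$.

The last assertion follows from (T3). ∎

**Proof of Theorem C.** If the trace is trivial, use the trivial action. Otherwise it lies in $Z^\partial(M)$ by (T3), and Proposition 5.4 applies. ∎

## 6. Manifolds with $\pi_2\ne0$

Call a sphere or projective plane in $M$ *essential* if its universal cover represents a non-zero element of $\pi_2(M)$. Call a subset *unbounded* if its closure is non-compact. Every embedded sphere separates $\widetilde M$, so any two disjoint spheres in $\widetilde M$ have a well-defined region between them.

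**Lemma 6.1.** *Suppose $\pi_2(M)\ne0$ and the following conditions hold.*

(i) *The region between any two disjoint essential spheres in $\operatorname{int}\widetilde M$ is compact and misses $\partial\widetilde M$.*

(ii) *For every compact $C\subset M$, each unbounded component of $M\setminus C$ contains an essential two-sided sphere or projective plane.*

*Then $M\in\mathcal L$.*

*Proof.* Choose an essential two-sided sphere or projective plane in $\operatorname{int}M$, and a compact submanifold $C_1$ containing it. Inductively, choose one such surface in each of the finitely many unbounded components of $M\setminus C_i$. Then choose a larger compact submanifold $C_{i+1}$ containing these surfaces, in such a way that the $C_i$ exhaust $M$. This gives a non-empty, locally finite, disjoint family $\Sigma$.

Let $P$ be a piece of $M$ cut along $\Sigma$. Let $\widetilde P$ be a piece over it of $\widetilde M$ cut along the preimage of $\Sigma$. By van Kampen's theorem, $\widetilde P$ is simply connected. All its boundary spheres are essential in $\widetilde M$. For a sphere in $\partial\widetilde M$, this holds because otherwise $\widetilde M$ would be a ball.

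The piece $\widetilde P$ has at most two boundary spheres. To see this, suppose there are three, and push them slightly into $\widetilde P$. The outer side of the third lies in the region between the first two. By (i), the third sphere is then null-homologous, a contradiction.

The deck group of $\widetilde P\to P$ acts properly on the union of these one or two spheres, so it is finite. Also, at most two members of $\Sigma$ are adjacent to $P$. Choose $C_i$ containing them. If $P$ were non-compact, it would contain an unbounded component of $M\setminus C_i$. It would then have a member of $\Sigma$ in its interior, which is impossible. So $P$ and $\widetilde P$ are compact.

By the Poincaré theorem, $\widetilde P\cong S^2\times I$. Its Euler characteristic is two, so the covering has degree at most two. Free involutions of $S^2\times I$ are standard [L]. Thus $P$ is $S^2\times I$, $\mathbb{RP}^2\times I$, or $\mathbb{RP}^3$ minus an open ball.

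The pieces are glued in a chain, possibly infinite, or in a cycle. Every diffeomorphism of $S^2$ is isotopic to $\pm\mathrm{id}$, and every diffeomorphism of $\mathbb{RP}^2$ is isotopic to the identity. The possible results are exactly the manifolds of $\mathcal L$. ∎

**Proposition 6.2.** *If $\widetilde M$ is not closed and $K_k(M)\neq0$ for some $k\ge2$, then $M\in\mathcal L$.*

*Proof.* Let $H$ be a $k$-sweep by homeomorphisms with trace $\alpha\ne0$. By (F2), $\pi_2(M)\neq0$. We verify the two conditions of Lemma 6.1.

*Condition (ii).* Let $U$ be an unbounded component of $M\setminus C$. The trace at a point of $U\setminus C^H$ lies in $U$, so $\pi_k(U)\to\pi_k(M)$ is non-zero. The universal cover of $U$ is homotopy equivalent to a wedge of 2-spheres. Hence $\pi_2(U)\to\pi_2(M)$ is also non-zero. Apply (F1) to its kernel.

*Condition (i).* Since $k\ge2$, the sweep lifts to a sweep of $\widetilde M$ by homeomorphisms. All its traces represent $\alpha\in\pi_k(\widetilde M)$. Let disjoint essential spheres $S_1,S_2$ cut $\widetilde M$ into $A_1,R,A_2$, where $A_i$ has frontier $S_i$.

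Since $S_i$ is not null-homologous, $A_i$ is non-compact or contains a component of $\partial\widetilde M$. In the first case, (T1) applied to $S_i$ gives a trace lying in $A_i$. In the second, the trace at a boundary point lies in $A_i$. So $\alpha$ is represented both in $A_1$ and in $A_2$.

Suppose $R$ is non-compact or meets $\partial\widetilde M$. Then $H^3(R,S_1\cup S_2;\mathbb Z)=0$ by duality. By obstruction theory, there is a map $R\to S_1$ that is the identity on $S_1$ and constant on $S_2$. Extend it to $f:\widetilde M\to\widetilde M$ by the identity on $A_1$ and a constant on $A_2$. The representative in $A_1$ gives $f_*\alpha=\alpha$. The representative in $A_2$ gives $f_*\alpha=0$. This contradicts $\alpha\neq0$. ∎

**Proposition 6.3.** *Suppose $\pi_2(M)\ne0$. If $M$ is one of the three bundles over $S^1$ in $\mathcal L$, then $K_1(M)=Z^+(M)=\pi_1^+(M)\cong\mathbb Z$. Otherwise $K_1(M)=1$, and if $M$ is closed then also $Z^+(M)=1$. Moreover, Theorem B(3) holds.*

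*Proof.* If $M$ is non-closed, then $K_1(M)=1$ by Corollary 3.2.

Suppose $M$ is closed and $Z^+(M)\ne1$. A non-trivial free product has trivial centre, so $M^+$ is prime. As $\pi_2\neq0$, it is $S^2\times S^1$. Hence $\widetilde M=S^2\times\mathbb R$, in which every essential sphere separates the two ends. So condition (i) holds, and (ii) is vacuous. By Lemma 6.1, $M\in\mathcal L$. The group of $\mathbb{RP}^3\#\mathbb{RP}^3$ has trivial centre, so $M$ is one of the three bundles.

Every $M\in\mathcal L$ is a quotient of some $S^2\times J$ by a subgroup of $\{\pm\mathrm{id}\}\times\operatorname{Isom}(J)$. Thus $SO(3)$ acts on $M$. The orbit map $SO(3)\to S^2$ is an isomorphism on $\pi_k$ for $k\ge3$. Hence $K_k(M)=\pi_k(M)$ in these degrees.

If $\alpha\in K_2(M)$, restricting its sweep to a representative of $\alpha$ shows that the Whitehead product $[\alpha,\alpha]$ vanishes (compare [G]). In $\pi_3(S^2)$ we have $[n\iota,n\iota]=\pm2n^2\eta$. So $K_2(M)=0$.

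For the three bundles, $J=\mathbb R$ and translations of $\mathbb R$ commute with the deck group. The subgroup $\pi_1^+(M)$ is generated by a pure translation. This gives a circle action that commutes with $SO(3)$ and whose class generates $\pi_1^+(M)$. Together with (T3), this proves the remaining assertions. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem B.** For any action of $G$, the image of $\pi_k(G)$ lies in $K_k(M)$. We treat three cases.

*Case 1: $\widetilde M$ is closed.* Then $M=S^3/\Gamma$, and we may take $\Gamma\subset U(2)$ [S, §4]. The inclusion of $G=\operatorname{Isom}_0(M)$ into the identity component of $\operatorname{Homeo}(M)$ is a weak equivalence. This is the generalised Smale conjecture, completed by Bamler and Kleiner [BK], together with the equivalence $\operatorname{Diff}\simeq\operatorname{Homeo}$ of Cerf and Hatcher (see [B+, §1]). So $G$ accounts for every $K_k$.

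A central $\gamma\in\Gamma$ has a skew-Hermitian logarithm $A$ that is a polynomial in $\gamma$. The flow $\exp(tA)$ commutes with $\Gamma$ and gives a circle action with class $\gamma$. Hence $K_1=Z(\Gamma)$.

The Lie algebra of $G$ is the $\Gamma$-invariant part of $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. The invariant part of each summand is $0$, a line, or the whole summand. So either $G$ is a torus of dimension at most two, or an $SU(2)$ acts with orbit map the universal covering. This proves (2).

*Case 2: $M$ is aspherical.* The higher $K_k$ vanish. If $M$ is compact, use Lemma 4.1 and (T3). If $M$ is non-compact and $K_1\ne1$, use Proposition 5.4. If $K_1=1$, take $G$ trivial. This proves (1).

*Case 3: all other $M$.* Here $\widetilde M$ is non-closed and $\pi_2(M)\neq0$. Propositions 6.2 and 6.3 give (3) and (4). ∎

**Proof of Theorem A.** (1) For a compact connected Lie group $G$, every element of $\pi_1G$ is represented by a homomorphism from $S^1$ into a maximal torus. So (1) follows from Theorem B.

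(2) An action with a fixed point has trivial orbit class. So if every circle action on $M$ has a fixed point, then $K_1=1$ by (1). For closed $M$, we always have $K_1=Z^+$, by Lemma 4.1, Proposition 6.3 and Case 1 above.

Now let $M$ be non-closed, with a circle action without fixed points. We show that the orbit class is non-trivial. Otherwise the action lifts to $\widetilde M$, with finite isotropy groups. The orbit space $Q$ of the lifted action is a connected non-closed surface. The rational Gysin sequence contains
$$0=H^1(\widetilde M;\mathbb Q)\to H^0(Q;\mathbb Q)\to H^2(Q;\mathbb Q)=0,$$
which is impossible.

So $K_1\ne1$, and $M$ is aspherical by Corollary 3.2. Lemma 4.1 in the compact case, and Proposition 5.4 in the non-compact case, give $K_1=Z^\partial$.

(3) For compact $M$ this is Banks's list. For non-compact $M$ it follows from Proposition 5.4. ∎

## 8. Consequences and examples

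**Corollary 8.1.** *For every connected 3-manifold $M$ and every set $P$ of $n\ge1$ interior points, there is an exact sequence*
$$1\to K_1(M)\xrightarrow{\ \mathrm{diagonal}\ }\pi_1(M)^n\rtimes S_n\to\operatorname{Mod}(M,P)\to\operatorname{Mod}(M)\to1,$$
*where $P$ is preserved setwise and $K_1(M)$ is given by Theorem A.*

*Proof.* Following [Bi], evaluate in the unordered configuration space. The diagonals in $(\operatorname{int}M)^n$ have codimension three, so its fundamental group is $\pi_1(M)^n\rtimes S_n$. A loop of homeomorphisms maps to the tuple of its traces. These are all equal by (T2). ∎

**Corollary 8.2.** *If $M$ is not aspherical, not a spherical space form, and not in $\mathcal L$, then for every $k\ge0$ there is a short exact sequence*
$$1\to\pi_{k+1}(M)\to\pi_k\operatorname{Homeo}(M,p)\to\pi_k\operatorname{Homeo}(M)\to1 .$$

This is Theorem B(4).

For compact aspherical manifolds, $K_1=Z^+$ always holds. The following examples show three ways in which this fails without compactness.

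**Example 1.** Let $M$ be an increasing union of solid tori, each lying in the interior of the next with winding number two. Then $M$ is aspherical and $Z^+(M)=\pi_1M=\mathbb Z[1/2]$. By Theorem A, $K_1(M)$ is finitely generated and is either trivial or all of $Z^+(M)$. So it is trivial. Point-pushing embeds $\mathbb Z[1/2]$ in $\operatorname{Mod}(M,p)$, although every point-push acts trivially on $\pi_1M$.

**Example 2.** Let $M$ be non-compact and without boundary, with $\pi_1M\cong\mathbb Z$. Case (I) of Lemma 5.2 is impossible, since $M$ contains no $\pi_1$-injective torus or Klein bottle. By Lemma 5.3, point-pushing is injective unless $M$ is an open solid torus or open solid Klein bottle. In particular, it is injective for the exotic open manifolds homotopy equivalent to $S^1$ in [ST]. So $K_1$ is not a homotopy invariant of open aspherical 3-manifolds.

**Example 3.** Remove from $S^1\times D^2$ a simple closed curve in its boundary with winding number $m\ge2$. The result has a circle action without fixed points, and its boundary is an open annulus. Theorem A gives $K_1=m\mathbb Z$, whereas $Z^+=\mathbb Z$. So the boundary condition in the definition of $Z^\partial$ is necessary.
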